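\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\problemdef}[3]{%
  \begin{center}\begin{minipage}{0.95\linewidth}
  \textsc{#1}\\[4pt]
  \begin{tabular}{@{}l p{0.82\linewidth}@{}}
  \textbf{Input:} & #2\\
  \textbf{Question:} & #3
  \end{tabular}
  \end{minipage}\end{center}}

\title{A Short Proof of the Parameterized Hardness of\\
Zonotope Containment and Neural Network Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
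One of the most basic questions about a ReLU network is whether its output is
ever positive. Froese, Grillo, Hertrich, and Stargalla showed that, for
$\ell+1$ layers, this question is W[$\ell$]-hard with respect to the input
dimension~$d$ and admits no $\rho(d)\cdot N^{o(d)}$-time algorithm under the
Exponential Time Hypothesis, even if the network has no biases. Their proof
consists of three reductions, each followed by a step that removes the biases.

We prove the full theorem with one reduction of about a page. It uses one kind
of gadget and one kind of gate, and it never introduces a bias. The main idea
is to let the output of a 2-layer clique detector serve as the truth value of
a NOR circuit. The circuit is then evaluated exactly wherever the detector is
positive and is switched off everywhere else. The known lower bounds in~$d$
for surjectivity, zonotope containment, and Lipschitz constants follow from
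the same network.
\end{abstract}

\section{Introduction}

To verify a neural network with rectified linear units (ReLUs) is to show that
no admissible input produces a forbidden output. The simplest case is
\emph{positivity}: does the function $f\colon\R^d\to\R$ computed by the network
take a positive value? For 2-layer networks without biases, this is the
complement of \emph{zonotope containment} \citep{FGS25}, which is
coNP-complete \citep{KA21}.

When both the depth and the input dimension~$d$ are constant, positivity can be
decided in polynomial time by inspecting all linear regions. \citet{FGHS25}
asked whether the 2-layer problem is fixed-parameter tractable in~$d$.
\citet{FGHS26} proved that it is W[1]-hard, and that each further layer gives
hardness for one further level of the W-hierarchy. They treat 2-layer networks
by a reduction based on Sidon sets. For deeper networks they give two more
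reductions, one for each parity of the depth.

\subsection{Our Contributions}

We give a simpler proof of this result \citep[Theorems~5.3 and~5.4]{FGHS26}.
From the literature we need only the textbook hardness of \textsc{Clique} and
of weighted satisfiability. Table~\ref{tab:comparison} compares the two proofs.

\paragraph{Network Verification.}
In Section~\ref{sec:reduction}, we construct a network that is positive
somewhere if and only if a given graph has a $k$-clique satisfying a given NOR
circuit. The first hidden layer yields a function~$u$ that is positive only
near encodings of $k$-cliques. Each gate of the circuit then becomes the single
neuron
\[
\max\bigl(0,\;u-\text{sum of its inputs}\bigr).
\]
The usual simulation of a NOR gate has the constant~$1$ in place of~$u$. That
requires a bias, and it produces fractional truth values on inputs that are
only close to a valid encoding. With~$u$, both difficulties disappear: if
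$u>0$, then every gate outputs exactly $0$ or~$u$, and if $u\le0$, then the
output of the network cannot be positive.

The theorem follows in Section~\ref{sec:verification}. A trivial circuit gives
W[1]-hardness and the running time bound, and a complete graph gives
W[$\ell$]-hardness.

\paragraph{Zonotope Containment and Lipschitz Constant.}
In Section~\ref{sec:zonotopes}, we read off an explicit pair of zonotopes
from~$u$. In Section~\ref{sec:lipschitz}, we obtain the hardness of computing
$L_p$-Lipschitz constants for all depths by one argument. Neither section is
needed for the main theorem. We do not revisit the algorithms of
\citet{FGHS26} or their results on unbounded depth.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{FGHS26} & This paper\\
\midrule
Network constructions & three ($\ell=1$, even $\ell$, odd $\ell\ge3$) & one\\
Vertices and edges & two gadgets on a Sidon set & one tent function\\
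Distinctness of chosen variables & extra gadget for odd $\ell$ & automatic\\
Gate simulations & four & one\\
Truth values & fractional, with tolerance $\varepsilon$ for odd $\ell$ & exact\\
Biases & removed using a symmetry lemma & never introduced\\
\bottomrule
\end{tabular}
\caption{Ingredients of the hardness proof for networks with $\ell+1$ layers.}
\label{tab:comparison}
\end{table}

\subsection{Further Related Work}

We keep the outline of \citet{FGHS26}: each chosen vertex occupies one input
coordinate, choices are tested by sums of tent functions, a formula is
simulated layer by layer, and one more coordinate takes over the role of the
biases. They also use the neuron $\max(0,1-\text{sum})$, for the innermost
conjunctions in their odd case.

Testing $x_i+nx_j$ against base-$n$ codes of edges, in place of using a Sidon
set, appears in \citet{Myr26}. He adapts the gadgets of \citet{FGHS26} to prove
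W[1]-hardness of non-surjectivity for residual networks with several outputs.
His reduction has separate tests for vertices and edges and removes the biases
afterwards by rewriting ReLUs as absolute values. It does not address the
higher levels of the W-hierarchy. Regarding a vertex~$a$ as the diagonal pair
$(a,a)$ is borrowed from the standard reduction to \textsc{Grid Tiling}, due to
Marx \citep[see][Chapter~14]{Cygan15}. To our knowledge, the use of~$u$ as the
truth value, and the resulting common reduction for all depths, are new.

Maximizing the Euclidean norm over a zonotope is also W[1]-hard in the
dimension \citep{Das26,DJ26}. Those proofs must work with convex networks and
use different geometric gadgets.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]\coloneqq\{1,\dots,n\}$ and $(t)_+\coloneqq\max(0,t)$. Graphs are
undirected and have no loops. The encoding size of an instance is denoted
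by~$N$. For all $t,y\in\R$, we have
\begin{equation}\label{eq:tent}
(t+y)_+ + (t-y)_+ - 2(t)_+ \;=\; \bigl(|y|-|t|\bigr)_+ .
\end{equation}
Indeed, by $(s)_+=\frac12(s+|s|)$, the left-hand side is
$\frac12(|t+y|+|t-y|)-|t|=\max(|t|,|y|)-|t|$.

\paragraph{ReLU Networks.}
An $(\ell+1)$-layer ReLU network consists of $\ell$ hidden layers and one
output neuron. A hidden neuron applies $(\cdot)_+$ to an affine function of the
preceding layer, called its \emph{preactivation}. The output is an affine
function of the last hidden layer. The network is \emph{bias-free} if all these
affine functions are linear. It then computes a function with
$f(\lambda\xi)=\lambda f(\xi)$ for all $\lambda\ge0$.

\paragraph{NOR Circuits.}
A \emph{NOR circuit} $C$ of depth $\ell\ge1$ over $[n]$ has levels
$0,\dots,\ell$. Level~$0$ consists of one Boolean variable for each $a\in[n]$,
and the other levels consist of gates. A gate on level~$r$ has a possibly empty
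set of inputs on level $r-1$ and is true if and only if all of them are false.
Level~$\ell$ contains only one gate, the \emph{root}. A set $S\subseteq[n]$
\emph{satisfies} $C$ if the root is true when exactly the variables in~$S$ are
true.

\paragraph{Parameterized Complexity.}
See \citet{DF13} for parameterized reductions and the classes W[$\ell$]. An
\emph{$\ell$-normalized formula} is a rooted tree whose leaves are literals at
distance exactly~$\ell$ from the root, and whose other nodes are conjunctions
at even distance and disjunctions at odd distance. (Nodes with one child are
allowed, so shorter branches can be padded.) We use the following two facts.
\begin{itemize}
\item[(F1)] \textsc{Clique} (does a graph with $n$ vertices contain a
$k$-clique?) is NP-hard and W[1]-hard with respect to~$k$ \citep{DF13}.
\item[(F2)] Let $\ell\ge2$. Deciding whether an $\ell$-normalized formula has a
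satisfying assignment with exactly $k$ true variables is W[$\ell$]-hard with
respect to~$k$. For even~$\ell$ this holds even if all literals are positive,
and for odd~$\ell$ even if all literals are negative
\citep[see also][Chapter~7]{DF13,FG06}.
\end{itemize}

\paragraph{Exponential Time Hypothesis.}
The Exponential Time Hypothesis (ETH) of \citet{IP01} implies that
\textsc{Clique} has no algorithm with running time $\rho(k)\cdot n^{o(k)}$ for
any function~$\rho$ \citep{CHKX06}. \citet{Ye26} reports a recent refutation of
the ETH and notes that it does not provide such an algorithm. We therefore
state our running time bounds directly in terms of \textsc{Clique}. This
includes the ETH-based formulation of \citet{FGHS26} and does not depend on the
status of the ETH.

\subsection{Problem Definitions}

The parameter is always the dimension~$d$. For a ReLU network that computes
$f\colon\R^d\to\R$, we study three questions.
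\begin{itemize}
\item \textsc{Positivity}: Does $f$ have a \emph{positive point}, that is, a
point $\xi$ with $f(\xi)>0$?
\item \textsc{Surjectivity}: Is $f(\R^d)=\R$?
\item \textsc{$L_p$-Lipschitz Constant}, for $p\in(0,\infty]$: Is
$L_p(f)\coloneqq\sup_{\xi\ne\xi'}|f(\xi)-f(\xi')|/\|\xi-\xi'\|_p$ at least a
given number~$L$?
\end{itemize}
The zonotope generated by a finite list $A$ of vectors in $\R^d$ is the
Minkowski sum $Z(A)\coloneqq\sum_{w\in A}\conv\{0,w\}$.
\textsc{Zonotope Non-Containment} asks, given $A$ and $B$, whether
$Z(A)\not\subseteq Z(B)$.

\section{Reduction from \textsc{Clique}}\label{sec:reduction}

We start from \textsc{Clique} with a side condition.

\problemdef{Constrained Clique}
{A graph $G=([n],E)$, an integer $k$ with $2\le k\le n$, and a NOR circuit $C$
over $[n]$.}
{Does some $k$-clique of $G$ satisfy $C$?}

\begin{proposition}\label{prop:reduction}
Given an instance $(G,k,C)$ of \textsc{Constrained Clique} in which $C$ has
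depth~$\ell$, one can build in polynomial time a bias-free $(\ell+1)$-layer
ReLU network with $k+1$ inputs that has a positive point if and only if
$(G,k,C)$ is a yes-instance.
\end{proposition}

We first describe the clique detector. The inputs are $x\in\R^k$ and $y\in\R$.
For $1\le i\le j\le k$, let $R_{ij}$ be the set of pairs of vertices allowed in
positions $i$ and~$j$:
\[
R_{ii}\coloneqq\{(a,a):a\in[n]\},\qquad
R_{ij}\coloneqq\{(a,b):\{a,b\}\in E\}\quad\text{for } i<j.
\]
Each $(a,b)\in R_{ij}$ gets a \emph{tent}
\[
t_{ij}^{ab}(x,y)\coloneqq
\Bigl(|y|-2\,\bigl|x_i+nx_j-(a+nb)\,y\bigr|\Bigr)_+ .
\]
We add up the tents as follows:
\[
s_{ij}\coloneqq\sum_{(a,b)\in R_{ij}}t_{ij}^{ab},\qquad
u\coloneqq|y|-\sum_{i\le j}\bigl(|y|-s_{ij}\bigr),\qquad
z_a\coloneqq\sum_{i=1}^k t_{ii}^{aa}\quad\text{for } a\in[n].
\]
The set \emph{selected} at a point $(x,y)$ is $\{a\in[n]:z_a(x,y)>0\}$.

\begin{lemma}\label{lem:detector}
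\textnormal{(a)} At every point with $u>0$, the selected set $S$ is a
$k$-clique, and $z_a\ge u$ for all $a\in S$.

\textnormal{(b)} Every $k$-clique $\{v_1,\dots,v_k\}$ is selected at
$(v_1,\dots,v_k,1)$, and $u=1$ at this point.
\end{lemma}

\begin{proof}
All the functions above vanish if $y=0$, and multiplying $(x,y)$ by
$\lambda\in\R$ multiplies them by~$|\lambda|$. So we may assume $y=1$. Then
$t_{ij}^{ab}\le1$, and $t_{ij}^{ab}>0$ means that $x_i+nx_j$ is at distance
less than $\frac12$ from $a+nb$. The integers $a+nb$ with $a,b\in[n]$ are
pairwise distinct. Hence each sum $s_{ij}$ has at most one nonzero term, so
$s_{ij}\le1$. By the definition of~$u$, this gives $u\le s_{ij}$ for all
$i\le j$.

(a) If $u>0$, then every $s_{ij}$ has exactly one nonzero term, and this term
is at least~$u$. Let $t_{ii}^{v_iv_i}$ be the nonzero term of $s_{ii}$. Then
$S=\{v_1,\dots,v_k\}$, $z_{v_i}\ge u$, and $|x_i-v_i|<\frac1{2(n+1)}$ for
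all~$i$. For $i<j$, it follows that
\[
\bigl|x_i+nx_j-(v_i+nv_j)\bigr|<\frac{1+n}{2(n+1)}=\frac12 .
\]
So the nonzero term of $s_{ij}$ can only belong to the pair $(v_i,v_j)$, and
therefore $\{v_i,v_j\}\in E$. In particular, the $v_i$ are distinct.

(b) At this point, $t_{ij}^{v_iv_j}=1$ for all $i\le j$, and all other tents
vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Assign the value $z_a$ to the variable~$a$ of~$C$. Going up level by level,
assign to each gate the preactivation
\[
u-(\text{sum of the values of its inputs})
\]
and, as its value, the positive part of this preactivation. Let $f$ be the
preactivation of the root.

The function $f$ is computed by a bias-free network with $\ell$ hidden layers.
The first hidden layer contains $(y)_+$, $(-y)_+$, and the three neurons
from~\eqref{eq:tent} for each tent. Thus $u$ and all $z_a$ are linear functions
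of this layer. For $1\le r<\ell$, hidden layer $r+1$ contains the gates of
level~$r$, together with $(u)_+$ and $(-u)_+$, whose difference passes $u$ on.
The network has $\mathcal O(k^2n^2+\ell+|C|)$ neurons and integer weights of
magnitude $\mathcal O(n^2)$.

All values are nonnegative, so $f\le u$, and only points with $u>0$ matter.
Fix such a point, and evaluate $C$ on the set $S$ selected there. We claim that
on every level, true nodes have value at least~$u$ and false nodes have
value~$0$. For level~$0$, this is Lemma~\ref{lem:detector}(a). If it holds for
one level, then a gate on the next level has preactivation exactly~$u$ when all
its inputs are false, and at most~$0$ otherwise. This proves the claim. At the
root, it shows that $f=u>0$ if $S$ satisfies~$C$, and $f\le0$ if not. By
Lemma~\ref{lem:detector}, the sets selected at points with $u>0$ are exactly
the $k$-cliques of~$G$.
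\end{proof}

\section{Hardness of Network Verification Problems}\label{sec:verification}

The main theorem is now a matter of choosing $G$ and $C$.

\begin{theorem}[\citealp{FGHS26}]\label{thm:main}
Fix $\ell\ge1$. \textsc{Positivity} of bias-free $(\ell+1)$-layer ReLU networks
is \textnormal{W[$\ell$]}-hard with respect to~$d$. Moreover, an algorithm
solving it in $\rho(d)\cdot N^{o(d)}$ time, for any function~$\rho$, would
solve \textsc{Clique} in $\rho'(k)\cdot n^{o(k)}$ time for some
function~$\rho'$, and would thus contradict the ETH.
\end{theorem}

\begin{proof}
In (F1) and (F2) we may assume $2\le k\le n$, where $n$ is the number of
vertices or variables, since the other instances can be decided directly.

Let $C$ be the circuit of depth~$\ell$ whose only gate is a root without
inputs. Every set satisfies~$C$, so Proposition~\ref{prop:reduction} is a
polynomial-time reduction from \textsc{Clique} with $d=k+1$ and
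$N=n^{\mathcal O(1)}$. This proves the running time statement for
every~$\ell$. By (F1), it also proves the hardness statement for $\ell=1$.

For $\ell\ge2$, take a formula as in (F2) and negate every node at odd distance
from the root. By De Morgan's laws, each inner node is now the NOR of its
children. For either parity of~$\ell$, each leaf is now an unnegated variable.
The root is unchanged, so we have an equivalent NOR circuit $C$ of
depth~$\ell$. Apply Proposition~\ref{prop:reduction} to $C$ and the complete
graph on~$[n]$, in which every set of size~$k$ is a $k$-clique.
\end{proof}

The same networks serve for several related problems.

\begin{corollary}\label{cor:verification}
For every fixed $\ell\ge1$, both lower bounds of Theorem~\ref{thm:main} also
hold for
\begin{enumerate}
\item \textsc{Surjectivity} of $(\ell+1)$-layer networks;
\item approximating the maximum of an $(\ell+1)$-layer network over a box
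within any factor;
\item deciding whether an $(\ell+2)$-layer network computes a nonzero function,
and approximating its $L_p$-Lipschitz constant within any factor, for any
$p\in(0,\infty]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ be the function from Proposition~\ref{prop:reduction}.
(1)~All tents vanish at $(x,y)=(0,1)$, so $f(0,1)\le u(0,1)<0$. Since $f$ is
positively homogeneous, it is surjective exactly when it has a positive point.
(2)~The maximum of $f$ over $[0,n]^{k+1}$ is $f(0,0)=0$ for a no-instance and
at least~$1$ for a yes-instance.
(3)~The function $(f)_+$ needs one more layer. It is identically zero for a
no-instance and nonconstant for a yes-instance.
\end{proof}

\section{Hardness of Zonotope Non-Containment}\label{sec:zonotopes}

Bias-free 2-layer networks are differences of support functions of zonotopes
\citep{FGS25}. For our detector~$u$, the two zonotopes are easy to write down.

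\begin{theorem}\label{thm:zonotopes}
Both lower bounds of Theorem~\ref{thm:main} with $\ell=1$ hold for
\textsc{Zonotope Non-Containment}.
\end{theorem}

\begin{proof}
Given $G$ and $k$, let $e_1,\dots,e_k,e$ be the standard basis of $\R^{k+1}$
and let $K\coloneqq\binom{k+1}2$. For each tent $t_{ij}^{ab}$, set
$w\coloneqq2\bigl(e_i+ne_j-(a+nb)e\bigr)$, put $w+e$ and $w-e$ into~$A$, and
put $2w$ into~$B$. Finally, put $(K-1)e$ and $-(K-1)e$ into~$B$.
By~\eqref{eq:tent}, every $\xi\in\R^{k+1}$ satisfies
\[
u(\xi)=\sum_{w\in A}(w^\top\xi)_+-\sum_{w\in B}(w^\top\xi)_+
=\max_{q\in Z(A)}q^\top\xi-\max_{q\in Z(B)}q^\top\xi .
\]
By the separation theorem, $Z(A)\not\subseteq Z(B)$ if and only if $u$ has a
positive point. By Lemma~\ref{lem:detector}, this happens if and only if $G$
has a $k$-clique.
\end{proof}

\section{Complexity of Computing the Lipschitz Constant}\label{sec:lipschitz}

Computing the Lipschitz constant exactly is hard without the extra layer of
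Corollary~\ref{cor:verification}. \citet[Theorems~7.3 and~7.4]{FGHS26} prove
this separately for $\ell=1$ and $\ell\ge2$. Their device for $\ell=1$ is a new
input that shifts all coordinates at once. For our network, it works at every
depth.

\begin{theorem}\label{thm:lipschitz}
For every fixed $\ell\ge1$ and $p\in(0,\infty]$, both lower bounds of
Theorem~\ref{thm:main} hold for \textsc{$L_p$-Lipschitz Constant} of
$(\ell+1)$-layer networks.
\end{theorem}

\begin{proof}
Take an instance $(G,k,C)$ from the proof of Theorem~\ref{thm:main}, and let
$g_1,\dots,g_m$ be the values of the inputs of the root. If $m\ge1$, then
$\ell\ge2$ and these inputs are gates. Set $K\coloneqq\binom{k+1}2$ and
$M\coloneqq K(m+1)$, and define
\[
\varphi\coloneqq u+\sum_{r=1}^m\bigl((u)_+-g_r\bigr),\qquad
F(x,\theta)\coloneqq\varphi(x+M\theta\mathbf 1,\,1),
\]
where $\mathbf 1\in\R^k$ is the all-ones vector. Then $F$ is computed by an
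$(\ell+1)$-layer network with $k+1$ inputs. By the proof of
Proposition~\ref{prop:reduction}, we have $\varphi=c\cdot u$. Here $c=1$ if
$u\le0$, and otherwise $c-1$ is the number of false inputs of the root. We show
that $L_p(F)\ge L\coloneqq2(n+1)M^2$ holds exactly for yes-instances.

Suppose that the clique $\{v_1,\dots,v_k\}$ satisfies~$C$, and let
$v=(v_1,\dots,v_k)$. For $x=v$ and small $\theta\ge0$, each of the $K$ sums
$s_{ij}$ equals $1-2(n+1)M\theta$, the same clique is selected, and $c=m+1$.
Hence $F(v,0)-F(v,\theta)=L\theta$, so $L_p(F)\ge L$.

Now consider a no-instance. Cover $\R^{k+1}$ by finitely many full-dimensional
polyhedra such that, in the interior of each, all tents are affine and the sign
of~$u$ is constant. In such an interior, each tent is positive throughout or
zero throughout. So $c$ is constant there, and
\[
\nabla F=2c\sum_{i\le j}\sigma_{ij}\bigl(e_i+ne_j+(n+1)Me_{k+1}\bigr),
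\]
where $\sigma_{ij}\in\{-1,0,1\}$ is nonzero only if $s_{ij}>0$. Clearly,
$c\sum_{i\le j}|\sigma_{ij}|\le M$, and equality is impossible. For $m\ge1$, it
would force $c=m+1>1$, so a selected clique would satisfy~$C$. For $m=0$, it
would make all $s_{ij}$ positive, which yields a $k$-clique as in the proof of
Lemma~\ref{lem:detector}(a). Therefore,
\[
\|\nabla F\|_1\le2(n+1)(M+1)(M-1)<L .
\]
Integrating along line segments and using $\|\cdot\|_\infty\le\|\cdot\|_p$
gives $L_p(F)\le2(n+1)(M^2-1)<L$.
\end{proof}

\section{Conclusion}

The W[$\ell$]-hardness of positivity for $\ell+1$ layers comes down to one tent
identity, one rounding estimate, and an induction over the levels of a NOR
circuit. As in the original proof, the hard 2-layer networks are sparse and
have small weights: each hidden neuron reads at most three inputs, and all
weights are integers of magnitude $\mathcal O(n^2)$.

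Our argument says nothing about upper bounds. In particular, it does not
answer the question of \citet{FGHS26} whether positivity for $\ell+1$ layers
belongs to W[$\ell$].

\end{document}
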